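\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Be}{\mathbb S^{2n+1}_\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\xx}{\mathbf x}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Complete helix submanifolds in the Berger spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study submanifolds of the Berger sphere $\Be$ that meet the Hopf vector field at a constant oblique angle. Hypersurfaces are rigid: we give a global representation of all of them, locate their singularities and prove a sharp length estimate that rules out completeness. In higher codimension only topological obstructions remain. For each angle, a connected manifold $M$ has a complete smooth helix immersion in $\Be$ if and only if $\dim M\le 2n-1$, $M$ immerses in $\R^{2n}$, and $M$ is non compact or has zero Euler characteristic.
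\end{abstract}

\maketitle

\section{Introduction}

A submanifold of euclidean space is called a \emph{helix} when its tangent spaces keep a fixed angle with a given direction. Such surfaces occur in the theory of liquid crystals (Cermelli--Di Scala \cite{CDS}), and their analogues in higher dimension were studied by Di Scala--Ruiz-Hern\'andez \cite{DSRH}. In a curved space the fixed direction is replaced by a unit Killing field, as in the work of Fastenakels--Munteanu--Van der Veken \cite{FMV} on the Heisenberg group.

For the $3$-dimensional Berger sphere, Montaldo--Onnis \cite[Theorem 3.1]{MO} proved that a helix surface is locally swept out by a geodesic of a flat torus under a suitable $1$-parameter family of isometries. Their theorem was applied to flat surfaces by Manfio--dos Santos \cite{MS}. Analogues were obtained for the Lorentzian Berger spheres by Onnis--Passos Passamani--Piu \cite{OPP}, and for the anti-de Sitter space by Calvaruso--Onnis--Pellegrino--Uccheddu \cite{COPU}. All these descriptions are local and $3$-dimensional. In larger spheres, Montes--Verderesi \cite{MV} studied minimal surfaces of $\Sp^5$ with constant angle, and Guti\'errez--Olea \cite{GO} found null tori in a Lorentzian $\Sp^{2n+1}$, $n\ge2$, which are helix tori by Lemma~\ref{lem-lorentz} below.

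In this paper we treat the global problem, in every dimension and codimension. Let $\Sp^{2n+1}\subset\C^{n+1}$, $n\ge1$, be the unit sphere, $\langle\,,\rangle$ the real inner product, $X_1(z)=iz$ the Hopf vector field and $\eta=\langle\cdot,X_1\rangle$. The Berger sphere $\Be$, $\varepsilon>0$, carries the metric
$$
g_\varepsilon=\langle\,,\rangle+(\varepsilon^2-1)\,\eta\otimes\eta,
$$
for which $E_1=\varepsilon^{-1}X_1$ is a unit Killing field. Given an immersion $F:M\to\Be$, let $T$ be the tangent part of $E_1$ and define $\vartheta_F:M\to[0,\pi/2]$ by $g_\varepsilon(T,T)=\sin^2\vartheta_F$. We call $F$ a \emph{helix immersion with angle $\vartheta$} if $\vartheta_F\equiv\vartheta$, and \emph{complete} if its induced metric is complete. The angles $0$ and $\pi/2$ give the integral submanifolds of $\ker\eta$ and the Hopf tubes, so we always take $\vartheta\in(0,\pi/2)$. Manifolds and maps are $C^\infty$, and $M$ has no boundary. As in \cite{MO}, put
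$$
B=1+(\varepsilon^2-1)\cos^2\vartheta,\qquad
c_{1,2}=\frac12\mp\frac{\varepsilon\cos\vartheta}{2\sqrt B},\qquad
\alpha_1=\frac{2B}{\varepsilon}c_2,\qquad \alpha_2=\frac{2B}{\varepsilon}c_1 .
$$

Our first result, Theorem~\ref{teo-hyp}, extends the theorem of Montaldo--Onnis to all $n$ and makes it global. The helix hypersurfaces are exactly the immersions
$$
F=\sqrt{c_1}\,p+\sqrt{c_2}\,q,\qquad c_1\langle dp,ip\rangle=c_2\langle dq,iq\rangle,
$$
where $(p,q)$ is a Hermitian orthonormal pair defined on all of $M$. Every integral curve of $T$ has length at most $\pi\tan\vartheta/(2\sqrt B)$, and this bound is attained for every $n$. So no helix hypersurface is complete, and one is led to ask which complete helix submanifolds exist at all. Our main result answers this question.

\medskip
\noindent{\bf Theorem~\ref{teo-main}.}
{\em Let $\varepsilon>0$ and $\vartheta\in(0,\pi/2)$. A connected manifold $M^m$, $m\ge1$, admits a complete helix immersion in $\Be$ with angle $\vartheta$ if and only if
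\begin{itemize}
\item[(i)] $m\le 2n-1$;
\item[(ii)] $M$ can be immersed in $\R^{2n}$;
\item[(iii)] $M$ is non compact, or its Euler characteristic is zero.
\end{itemize}}
\medskip

For instance, every compact $3$-manifold is an immersed helix submanifold of $\Sp^5_\varepsilon$, with any prescribed angle. To prove existence we first construct an immersion that is almost tangent to the Hopf field (Proposition~\ref{prop-steep}), and then approximate it by a helix immersion (Theorem~\ref{teo-approx}).

Several of the tools are borrowed. Section 2 is an explicit instance of the method of characteristics; for the general relation between null hypersurfaces and Legendrian maps see Chernov \cite{Ch}. The corrugations of Sections 3 and 4 descend from Nash \cite{N} and from Gromov's convex integration \cite{G}. Corrugations in Lorentzian manifolds, producing $C^1$ spacelike isometric embeddings, appear in Boukholkhal \cite{Bo}. Inverting an underdetermined linear operator by a differential operator is an idea of Gromov \cite[2.3.8]{G}, and the colour by colour perturbation of Section 4 is modelled on Donaldson \cite{D}.

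\section{Helix hypersurfaces}

Define $\varphi\in(0,\pi/2)$ and $\kappa$ by
$$
\sin\varphi=\frac{\sin\vartheta}{\sqrt B},\qquad \cos\varphi=\frac{\varepsilon\cos\vartheta}{\sqrt B},\qquad \kappa=\sqrt B\cos\vartheta .
$$
Then $c_{1,2}=(1\mp\cos\varphi)/2$ and $\alpha_{1,2}=B/\varepsilon\pm\kappa$. We shall use the Lorentzian metric
\begin{equation}\label{eq-L}
L=g_\varepsilon-\frac{g_\varepsilon(E_1,\cdot)\otimes g_\varepsilon(E_1,\cdot)}{\sin^2\vartheta}
=\langle\,,\rangle-\frac{\eta\otimes\eta}{\sin^2\varphi}.
\end{equation}

\begin{lemma}\label{lem-lorentz}
For an immersion $F$, the form $F^*L$ is degenerate exactly where $\vartheta_F=\vartheta$, and has index one exactly where $\vartheta_F>\vartheta$. Moreover, $F$ is a helix immersion with angle $\vartheta$ in $\Be$ if and only if it is one with angle $\varphi$ in the round sphere. In this case $T=(B/\varepsilon)T_0$, where $T_0$ is the tangent part of $X_1$ for the round metric.
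\end{lemma}

\begin{proof}
The form $F^*L$ agrees with $F^*g_\varepsilon$ when one argument is orthogonal to $T$, and
$$
L(T,T)=\sin^2\vartheta_F\,(1-\sin^2\vartheta_F/\sin^2\vartheta).
$$
This proves the first assertion, and shows that in the degenerate case $T$ spans the kernel. The same argument applies to the second expression in \eqref{eq-L}. Hence $T$ and $T_0$ are proportional, and the factor follows from $\varepsilon\eta(T)=\sin^2\vartheta$ and $\eta(T_0)=\sin^2\varphi$.
\end{proof}

Let $V$ be the manifold of Hermitian orthonormal pairs $(p,q)$ in $\C^{n+1}$, which we also regard as matrices with two columns. The torus $\mathbb T^2$ acts on $V$ by multiplying $p$ and $q$ by unit complex numbers, and $V/\mathbb T^2$ is a flag manifold of dimension $4n-2$. On $V$ we put
$$
\Pi=\sqrt{c_1}\,p+\sqrt{c_2}\,q,\qquad \cN=-i\sqrt{c_1}\,p+i\sqrt{c_2}\,q,\qquad
\sigma=c_2\langle dq,iq\rangle-c_1\langle dp,ip\rangle ,
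$$
and we denote by $R$ the generator of the flow $R_s(p,q)=(e^{i\alpha_1s}p,e^{i\alpha_2s}q)$. Then
\begin{equation}\label{eq-flow}
\Pi\circ R_s=e^{iBs/\varepsilon}\big(\cos(\kappa s)\,\Pi-\sin(\kappa s)\,\cN\big),\qquad
d\Pi(R)=\frac B\varepsilon\,(i\Pi-\cos\varphi\,\cN).
\end{equation}

\begin{lemma}\label{lem-V}
The following hold:
\begin{itemize}
\item[(i)] $(\Pi,\cN)$ is a diffeomorphism of $V$ onto the set of real orthonormal pairs $(z,N)$ with $\langle iz,N\rangle=\cos\varphi$, and $\sigma=\langle d\Pi,\cN\rangle$;
\item[(ii)] $\sigma$ is $\mathbb T^2$-invariant, $d\sigma$ is the pull-back of a symplectic form on $V/\mathbb T^2$, and $\ker\sigma$ projects onto $T(V/\mathbb T^2)$ with kernel $\R R$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\langle i\Pi,\cN\rangle=c_2-c_1=\cos\varphi$. The inverse map is given by $2\sqrt{c_1}\,p=z+iN$ and $2\sqrt{c_2}\,q=z-iN$. Also $\langle d\Pi,\cN\rangle=\sigma+\sqrt{c_1c_2}\,d\langle p,iq\rangle=\sigma$. This proves (i).

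A tangent vector to $V$ has the form $(iap+\zeta q+x,\ ibq-\bar\zeta p+y)$, with $a,b\in\R$, $\zeta\in\C$ and $x,y$ Hermitian orthogonal to $p$ and $q$. On it $\sigma$ takes the value $c_2b-c_1a$. On two such vectors $d\sigma$ takes the value
$$
-2\langle i\zeta,\zeta'\rangle-2c_1\langle ix,x'\rangle+2c_2\langle iy,y'\rangle .
$$
Since $c_1\alpha_1=c_2\alpha_2$, and the invariance of $\sigma$ is clear, (ii) follows.
\end{proof}

We call $A:\Sigma^{2n-1}\to V$ a \emph{generating map} if it is an immersion, is nowhere tangent to $R$, and satisfies $A^*\sigma=0$. By Lemma~\ref{lem-V}, such a map projects to a Lagrangian immersion in $V/\mathbb T^2$. Conversely, every Lagrangian immersion of a disc comes from a generating map. Indeed, for any lift $(p,q)$ the pull-back of $\sigma$ is an exact form $dh$, and we may take $A=(p,e^{-ih/c_2}q)$.

\begin{theorem}\label{teo-hyp}
Let $\beta(u)=(\sqrt{c_1}\,e^{i\alpha_1u},\sqrt{c_2}\,e^{i\alpha_2u})\in\C^2$.
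\begin{itemize}
\item[(i)] An immersion $F:M^{2n}\to\Be$ is a helix immersion with angle $\vartheta$ if and only if $F=\Pi\circ\Gamma$ for a map $\Gamma:M\to V$ with $\Gamma^*\sigma=0$. This map is unique and satisfies $d\Gamma(T)=R$.
\item[(ii)] On such a hypersurface every integral curve of $T$ has length at most
$$
\frac{\pi\tan\vartheta}{2\sqrt B},
$$
and this value is attained for all $n,\varepsilon,\vartheta$. In particular, $F$ is never complete.
\item[(iii)] Every maximal integral curve of $T$ has a neighbourhood, invariant under the flow of $T$, with coordinates $(u,v)$ in which $T=\partial_u$ and
\begin{equation}\label{eq-param}
F(u,v)=A(v)\,\beta(u)
\end{equation}
for a generating map $A$.
\item[(iv)] Conversely, for any generating map $A$, the map \eqref{eq-param} is regular on an open dense subset of $\R\times\Sigma$, and there it is a helix immersion with angle $\vartheta$. If $k_1,\dots,k_{2n}$ are its round principal curvatures at a regular point $(u,v)$, with respect to $\cN$, then $(u+s,v)$ is singular if and only if $\cos(\kappa s)+k_j\sin(\kappa s)=0$ for some $j$.
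\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem-lorentz}, $F$ is a helix immersion with angle $\vartheta$ if and only if it has a round unit normal $N$ with $\langle iF,N\rangle=\cos\varphi$. This normal is unique and globally defined, because $\cos\varphi\ne0$. Lemma~\ref{lem-V}(i) now gives the equivalence and the uniqueness of $\Gamma$.

The $2n$-dimensional space $d\Gamma(T_xM)\subset\ker\sigma$ projects to an isotropic subspace of a symplectic space of dimension $4n-2$, so it contains $R$. By \eqref{eq-flow} and Lemma~\ref{lem-lorentz}, $d\Pi(R)=dF(T)$. Hence $d\Gamma(T)=R$.

(ii) Let $S$ be the round shape operator, so that $dN=-dF\circ S$. Differentiating $\langle iF,N\rangle=\cos\varphi$ gives
\begin{equation}\label{eq-ST}
ST_0=-(iN+\cos\varphi\,F),\qquad\text{where } T_0=iF-\cos\varphi\,N .
\end{equation}
Thus $\langle ST_0,T_0\rangle=0$ and $|ST_0|=|T_0|=\sin\varphi$. If $k_-$ and $k_+$ are the least and the greatest eigenvalue of $S$ at a point $x$, then
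$$
0\le\langle(S-k_-)(k_+-S)T_0,T_0\rangle=-(1+k_-k_+)\sin^2\varphi .
$$
Therefore $k_-<0<k_+$ and $|k_-|\,k_+\ge1$.

Let $\phi_s$ be the flow of $T$. By (i), $F\circ\phi_s=\Pi\circ R_s\circ\Gamma$. By \eqref{eq-flow}, the differential of this map is
\begin{equation}\label{eq-jac}
e^{iBs/\varepsilon}\,dF\circ\big(\cos(\kappa s)+\sin(\kappa s)\,S\big).
\end{equation}
It must be injective at $x$ as long as $\phi_s(x)$ is defined, which forces
$$
-\arctan(1/k_+)<\kappa s<\arctan(1/|k_-|).
$$
The two arctangents add up to at most $\pi/2$, and $T$ has length $\sin\vartheta$. This proves the bound. On a complete manifold the bounded field $T$ would be complete, so $F$ is not complete.

For sharpness, fix a point $(z,N)$ of $V$, using Lemma~\ref{lem-V}(i). Let $S$ be the symmetric endomorphism of $\{z,N\}^\perp$ that exchanges $iz-\cos\varphi\,N$ with $-(iN+\cos\varphi\,z)$ and vanishes on their orthogonal complement. Then \eqref{eq-ST} holds, so the vectors $(X,-SX)$ are tangent to $V$. They form a $2n$-dimensional space on which $\sigma$ and $d\sigma$ vanish. This space is therefore the preimage in $\ker\sigma$ of a Lagrangian plane. By Darboux's theorem the plane is tangent to a Lagrangian disc, which we lift to a generating map through $(z,N)$. The resulting map \eqref{eq-param} is regular at the corresponding point $(0,v)$, with shape operator $S$. Its principal curvatures there lie in $\{-1,0,1\}$. By (iv), proved independently below, it is regular at $(s,v)$ for $|\kappa s|<\pi/4$, and the bound is attained.

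(iii) Take a small disc $\Sigma$ through a point of the curve, transverse to $T$, and let $A=\Gamma|_\Sigma$. This is a generating map, and $F(\phi_u(v))=\Pi(R_uA(v))=A(v)\beta(u)$. It remains to see that the local diffeomorphism $(u,v)\mapsto\phi_u(v)$ is injective. If $\phi_s(v)=v'$ with $v,v'\in\Sigma$, then $R_sA(v)=A(v')$, and $|s|\le\pi/(2\kappa)$ by (ii). As $\alpha_1-\alpha_2=2\kappa$, the map $R_s$ has no fixed point for $0<|s|\le\pi/(2\kappa)$. Hence, if $\Sigma$ is small enough, $s=0$ and $v=v'$.

(iv) The map $\Gamma(u,v)=R_uA(v)$ is an immersion with $\Gamma^*\sigma=0$. So, by (i), $F=\Pi\circ\Gamma$ is a helix immersion wherever it is regular, and the singular points are read off from \eqref{eq-jac}.

For density, put $N=\cN\circ\Gamma$. At a given point, $dF$ and $dN$ take values in the $2n$-dimensional space $\{F,N\}^\perp$, they have no common kernel, and $\langle dF,dN\rangle$ is symmetric. By \eqref{eq-flow} it suffices to show that the homogeneous polynomial $\det(a\,dF-b\,dN)$ is not zero. If it were, it would vanish at $(a,b)=(1,\sqrt{-1})$. There would then be $(X,Y)\ne(0,0)$ with $dF(X)=-dN(Y)$ and $dF(Y)=dN(X)$. By symmetry $|dF(X)|^2+|dF(Y)|^2=0$, so $X$ and $Y$ would lie in both kernels, a contradiction.
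\end{proof}

\begin{remark}
For $n=1$ we have $V=\mathrm U(2)$, and $A^*\sigma=0$ reads $c_1\langle p',ip\rangle=c_2\langle q',iq\rangle$. After a change of coordinate $u\mapsto u+h(v)$ both sides vanish; equivalently, $\det A$ is constant and $\langle p',ip\rangle=0$. These are the conditions $\xi=\text{constant}$ and $\xi_2'\cos^2\xi_1=\xi_3'\sin^2\xi_1$ of \cite[Theorem 3.1]{MO}, which is thus recovered. The converse part of that theorem has to be understood on the regular set. For $n=1$ the bound in (ii) can also be deduced from the formula for the shape operator in \cite[Section 2]{MO}.
\end{remark}

\section{Helix submanifolds of higher codimension}

The aim of this section is an approximation theorem. We first introduce charts in which all the data are almost constant; their variable size is needed only when $M$ is non compact. We write $D_\varrho\subset\R^m$ for the open ball of radius $\varrho$ about the origin.

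\begin{lemma}\label{lem-scale}
Let $(M^m,g)$ be complete and let $\delta$ be a positive continuous function on $M$. Let finitely many tensor fields, possibly vector valued and including $g$, be given. Then there are smooth functions $0<\lambda_k<\min(k^{-2},\delta/k)$, $k\ge1$, constant if $M$ is compact, with the following properties.
\begin{itemize}
\item[(i)] For every $x\in M$ and every linear isometry $\iota:\R^m\to T_xM$, the map
$$
e(y)=\exp_x(\lambda_k(x)\,\iota y),
$$
called a \emph{$k$-chart centred at $x$}, embeds $D_{k^2}$. On this ball the function $\lambda_k\circ e/\lambda_k(x)$, and the components of the given tensors in the frame $\lambda_k(x)^{-1}\partial_{y_j}$, differ from their values at $0$ by at most $1/k$ in the $C^k$ norm.
\item[(ii)] For each $C\ge1$ there is $r=r(m,C)$ such that, for large $k$ and any $\varrho\in[1/2,k]$, there are $k$-charts $e_a$ for which the sets $e_a(D_\varrho)$ cover $M$, while the sets $e_a(D_{C\varrho})$ form a locally finite family and can be given colours $j_a\in\{1,\dots,r\}$ so that sets of the same colour are disjoint.
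\end{itemize}
\end{lemma}

\begin{proof}
For $x$ in a compact set, the embedding property and the condition on the tensors hold as soon as $\lambda_k(x)$ is small. A derivative of order $j\ge1$ of $\lambda_k\circ e/\lambda_k(x)$ is $\lambda_k(x)^{j-1}$ times a derivative of $\lambda_k$ in normal coordinates. So (i) holds if the $k$-jet of $\lambda_k$ is smaller than a suitable positive continuous function on $M$. We achieve this by combining the members of a locally finite, compactly supported partition of unity with small positive coefficients. If $M$ is compact, a small constant will do.

By (i), for large $k$ the $k$-charts are almost isometric for the metric $\lambda_k^{-2}g$. Take as centres a maximal $\varrho/2$-separated set for this metric. Then the sets $e_a(D_\varrho)$ cover $M$. Comparing volumes in a chart, each $e_a(D_{C\varrho})$ meets a number of the others that is bounded in terms of $m$ and $C$. A greedy colouring gives (ii).
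\end{proof}

The transition maps between $k$-charts are isometries between metrics that tend to the euclidean one with all derivatives. By the transformation law of the Christoffel symbols, their derivatives of each positive order are uniformly bounded for large $k$.

We next describe what our submanifolds will look like at small scale. Let
$$
T_z\Sp^{2n+1}=\R\tau\oplus\R\nn\oplus\cE\oplus\cH
$$
be an $L$-orthogonal decomposition with $L(\tau,\tau)=-1$, $L(\nn,\nn)=1$ and $\dim\cH=m-1$. Let $w:\R\to\cE$ be a \emph{non constant} trigonometric polynomial; this requires $m\le 2n-1$. The curve
\begin{equation}\label{eq-ell}
\ell=\tau+w+\tfrac12\big(L(w,w)-1\big)(\tau-\nn)
\end{equation}
satisfies
\begin{equation}\label{eq-null}
L(\ell,\ell)=0,\qquad L(\nn-\tau,\ell)=1 .
\end{equation}
A \emph{model at $z$} is a map $Y_0:\R^m\to T_z\Sp^{2n+1}$ which, in some linear coordinates $(t,y')\in\R\times\R^{m-1}$, has the form
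$$
Y_0=\gamma(t)+Hy',
$$
where $\gamma'=\ell$ and $H:\R^{m-1}\to\cH$ is an isomorphism. By \eqref{eq-null}, a model is an injective immersion on which $L_z$ is degenerate, with kernel $\R\partial_t$.

To pass from approximate to exact solutions we use the following form of the Nash--Moser theorem \cite[III.1.1.3]{Ha}: \emph{a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space, whose derivative has a smooth tame family of right inverses, is locally surjective, that is, open.} We also recall from \cite[II.1.3, II.2.2]{Ha} that $C^\infty(\overline D_2)$ is tame, that so is the subspace $C_0^\infty(\overline D_2)$ of functions vanishing to infinite order on the boundary, and that nonlinear differential operators are smooth tame maps.

Extend $L$ to $\C^{n+1}\setminus\{0\}$ by pulling it back under the radial projection. For a triple $\xx=(z,\lambda,Y)\in\C^{n+1}\times\R\times C^\infty(\overline D_2,\C^{n+1})$ such that $z+\lambda Y$ has no zeros, put
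$$
h(\xx)=L_{z+\lambda Y}(dY,dY),\qquad \xx+W=(z,\lambda,Y+W).
$$
Fix a smooth function $\chi:\R^m\to[0,1]$ with compact support in $D_2$ and equal to $1$ on $D_1$.

\begin{lemma}\label{lem-corr}
Let $\xx_k\to\xx_0=(z_0,0,Y_0)$, where $Y_0$ is a model at $z_0$. For large $k$ there are $W_k\in C_0^\infty(\overline D_2,\C^{n+1})$, with $W_k\to0$, such that $h(\xx_k+W_k)$ is degenerate on $D_1$ and at every point where $h(\xx_k)$ is degenerate.
\end{lemma}

\begin{proof}
For $\xx$ near $\xx_0$, the form $h=h(\xx)$ is positive definite on $\ker dt$. Let $X$ be the unique vector field that is $h$-orthogonal to $\ker dt$ and has $dt(X)=1$. Then $h$ is degenerate exactly at the zeros of the function $\cD(\xx)=h(X,X)$. A variation of $X$ lies in $\ker dt$, so the linearization of $\cD$ with respect to $Y$ is
$$
\cD'(W)=2L(XW,XY)+\lambda\,(\partial_WL)(XY,XY),
$$
where $L$ and its derivative are evaluated at $z+\lambda Y$. We construct a right inverse of $\cD'$ that is a differential operator.

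Choose $\nu\in\cE$ such that $L_{z_0}(\nu,w)$ is non constant, and put
$$
\zeta_1=\frac{\nn-\tau}{2L(\nn-\tau,XY)},\qquad \zeta_2=\nu-2L(\nu,XY)\,\zeta_1 .
$$
These are defined near $\xx_0$, by \eqref{eq-null}. Since $2L(\zeta_1,XY)=1$ and $L(\zeta_2,XY)=0$, for any functions $a,b$ we have
$$
\cD'(a\zeta_1+b\zeta_2)=Pa+\mu b,\qquad P=X+\cD'(\zeta_1),\quad \mu=\cD'(\zeta_2).
$$
At $\xx_0$ we have $X=\partial_t$, and $\mu=-2L(\nu,w')$ is a non zero trigonometric polynomial in $t$. Put $\mu_j=X^j\mu$. There is then an integer $d$ such that $\Delta=\sum_{j=0}^d\mu_j^2$ is positive on $\overline D_2$ at $\xx_0$, and hence for all $\xx$ near $\xx_0$.

Regard functions as multiplication operators, so that $P\circ\mu_j-\mu_j\circ P=\mu_{j+1}$. Define $G_0=0$ and $G_{j+1}=\mu_j-G_j\circ P$. By induction,
$$
P\circ G_j+\mu\circ(-P)^j=\mu_j .
$$
Therefore
\begin{equation}\label{eq-inv}
\psi\longmapsto\sum_{j=0}^d\Big(G_j(\mu_j\psi/\Delta)\,\zeta_1+(-P)^j(\mu_j\psi/\Delta)\,\zeta_2\Big)
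\end{equation}
is a right inverse of $\cD'$. It is a linear differential operator whose coefficients are smooth functions of $z$, $\lambda$ and a finite jet of $Y$. So it is smooth tame in $(\xx,\psi)$, and it preserves $C_0^\infty$.

For $W\in C_0^\infty$ near $0$, consider the smooth tame map
$$
(\xx,W)\longmapsto\big(\xx,\ \cD(\xx+W)-\cD(\xx)\big),
$$
whose second component lies in $C_0^\infty(\overline D_2)$. Its derivative is triangular, and \eqref{eq-inv}, taken at $\xx+W$, provides a smooth tame family of right inverses. Hence the map is open. Since $\cD(\xx_0)=0$, the points $(\xx_k,-\chi\cD(\xx_k))$ tend to $(\xx_0,0)$. Thus there are $W_k\to0$ with $\cD(\xx_k+W_k)=(1-\chi)\cD(\xx_k)$, as required.
\end{proof}

\begin{theorem}\label{teo-approx}
Let $f:M^m\to\Be$, $1\le m\le2n-1$, be a complete immersion with $\inf\vartheta_f>\vartheta$, whose normal bundle has a nowhere zero section. For every positive continuous function $\delta$ on $M$ there is a complete helix immersion $F$ with angle $\vartheta$ such that $|F-f|<\delta$. If $M$ is compact and $f$ is an embedding, then $F$ can be chosen to be an embedding isotopic to $f$.
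\end{theorem}

\begin{proof}
Let $g=f^*\langle\,,\rangle$, a complete metric. Put $\tau=T/\sqrt{-L(T,T)}$, regarded as a map to $\C^{n+1}$, and $\omega=-L(\tau,df)$. Since $\inf\vartheta_f>\vartheta$, both $\tau$ and $\omega$ are bounded, and on the $L$-orthogonal complement of $\tau$ in $T\Sp^{2n+1}$ the form $L$ is uniformly equivalent to $\langle\,,\rangle$. By Lemma~\ref{lem-lorentz} and the hypothesis, the $L$-normal bundle of $f$ splits $L$-orthogonally as $\R\nn\oplus\cE$, where $L(\nn,\nn)=1$ and $\cE$ has rank $2n-m\ge1$.

Apply Lemma~\ref{lem-scale} to $g,f,df,\omega,\tau,\nn$ and the euclidean projection onto $\cE$. For a map $Z:M\to\C^{n+1}$ and a $k$-chart $e$ centred at $x$, put
$$
Z^e=\frac{Z\circ e-f(x)}{\lambda_k(x)},\qquad\text{so that}\qquad
h\big(f(x),\lambda_k(x),Z^e\big)=\lambda_k(x)^{-2}\,e^*Z^*L .
$$

\emph{Step 1: approximate solutions.} Take the charts $e_a$ of Lemma~\ref{lem-scale}(ii) with $\varrho=k$ and $C=3$. Denote their centres, isometries and colours by $x_a$, $\iota_a$ and $j_a$. Choose $L$-unit vectors $\nu_a\in\cE_{x_a}$, regarded as constant vectors of $\C^{n+1}$, and put
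$$
\chi_a=\chi(e_a^{-1}/k),\qquad \rho_a=\chi_a\Big(\sum_b\chi_b^2\Big)^{-1/2},\qquad
s_a=j_a\,\omega_{x_a}\circ\iota_a\circ e_a^{-1},\qquad
\rho_{ab}=\rho_a\rho_b\,L_f(\nu_a,\nu_b).
$$
Define $Z_k=f+\lambda_kU_k$, where
$$
U_k=\sqrt2\sum_a\rho_a\frac{\sin s_a}{j_a}\,\nu_a
+\frac{\tau-\nn}{2}\bigg(\sum_{a,b}\rho_{ab}\frac{\sin(s_a+s_b)}{j_a+j_b}
+\sum_{j_a\ne j_b}\rho_{ab}\frac{\sin(s_a-s_b)}{j_a-j_b}\bigg).
$$
The maps $U_k$ are smooth and uniformly bounded. We claim:

\medskip
$(*)$ \emph{Given $k$-charts $e_k$ centred at points $x_k$, for infinitely many $k$, there is a subsequence along which $f(x_k)$ tends to a point $z$ and $Z_k^{e_k}$ tends in $C^\infty_{\rm loc}(\R^m)$ to a model at $z$.}
\medskip

Pass to a subsequence along which $f,\tau,\nn,\cE$ and $df\circ\iota_k$ converge at $x_k$, and keep the names $\tau,\nn,\cE$ for the limits. By Lemma~\ref{lem-scale}(i), $f^{e_k}$ tends to an injective linear map $f_0$ with values in $T_z\Sp^{2n+1}$, and $e_k^*(\omega/\lambda_k)$ tends to $dt$, where $t=-L_z(\tau,f_0)$. The image of $f_0$ contains $\tau$ and is $L$-orthogonal to $\R\nn\oplus\cE$. So $f_0=t\tau+Hy'$, with $H$ as in the definition of a model.

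On a fixed compact subset of $\R^m$, for large $k$, only the indices $a$ with $x_k\in e_a(D_{3k})$ contribute to $U_k\circ e_k$. There is at most one such index of each colour, and we may assume that the set of colours that occur does not depend on $k$. For these indices, the derivatives of $\rho_a\circ e_k$ tend to zero. Moreover $ds_a-j_a\omega/\lambda_k$ tends to zero with all derivatives in the chart $e_a$, and hence in the chart $e_k$. Along a further subsequence, therefore, $\rho_a\circ e_k$ tends to a constant $\rho_a$, the phase $s_a\circ e_k$ tends modulo $2\pi$ to $j_at+d_a$ with $d_a$ constant, and $\nu_a$ tends to an $L$-unit vector of $\cE$.

With these limits put
$$
w(t)=\sqrt2\sum_a\rho_a\cos(j_at+d_a)\,\nu_a .
$$
It is non constant, because the $j_a$ are distinct and $\sum\rho_a^2=1$. Also
$$
L(w,w)-1=\sum_{a,b}\rho_{ab}\cos(s_a+s_b)+\sum_{j_a\ne j_b}\rho_{ab}\cos(s_a-s_b).
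$$
Hence $U_k\circ e_k$ tends to a function of $t$ whose derivative is $\ell-\tau$, with $\ell$ given by \eqref{eq-ell}. Since $\lambda_k\circ e_k/\lambda_k(x_k)\to1$, this proves $(*)$.

\emph{Step 2: exact solutions.} Call a sequence $\tilde Z_k:M\to\C^{n+1}$ \emph{admissible} if, for all $j$ and $\varrho$, the $C^j(D_\varrho)$ norm of $\tilde Z_k^e-Z_k^e$ tends to zero uniformly over all $k$-charts $e$. Admissible sequences satisfy $(*)$, with the same limits.

Take now the charts $e_a$ of Lemma~\ref{lem-scale}(ii) with $\varrho=1$ and $C=3$. We show by induction on $j\le r$ that there is an admissible sequence such that, for large $k$, the form $\tilde Z_k^*L$ is degenerate on $e_a(D_1)$ whenever $j_a\le j$. For $j=0$ take $Z_k$.

Suppose that $\tilde Z_k$ has this property for $j-1$. Fix a distance defining the topology of $C_0^\infty(\overline D_2,\C^{n+1})$. For $a$ of colour $j$, let $\xx_{k,a}=(f(x_a),\lambda_k(x_a),\tilde Z_k^{e_a})$. Let $d_{k,a}\in[0,\infty]$ be the distance from $0$ to the set of those $W$ for which $h(\xx_{k,a}+W)$ is degenerate on $D_1$ and wherever $h(\xx_{k,a})$ is. Then $\sup_ad_{k,a}\to0$. Otherwise we could choose indices $a=a(k)$, for infinitely many $k$, with $d_{k,a}$ bounded away from zero, and $(*)$ together with Lemma~\ref{lem-corr} would give a contradiction.

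For large $k$ choose such maps $W_{k,a}$ at distance at most $d_{k,a}+1/k$ from $0$, and add $\lambda_k(x_a)\,W_{k,a}\circ e_a^{-1}$ to $\tilde Z_k$ on each set $e_a(\overline D_2)$ of colour $j$. These sets are disjoint and locally finite, so the new maps are smooth. The new sequence is admissible, by Lemma~\ref{lem-scale}(i) and the bounds on the transition maps. It is degenerate wherever the old one was, and on the sets $e_a(D_1)$ of colour $j$. This completes the induction. As $r$ does not depend on $k$, we obtain an admissible sequence with $\tilde Z_k^*L$ degenerate on all of $M$ for large $k$.

\emph{Step 3: conclusion.} Put $F_k=\tilde Z_k/|\tilde Z_k|$. Then $F_k^*L=\tilde Z_k^*L$ is degenerate, and $|F_k-f|\le C\lambda_k<\delta$ for large $k$. Models take values in $T_z\Sp^{2n+1}$, where the differential of the radial projection is the identity. So $F_k$ also satisfies $(*)$, with the same limits. Since models are immersions, there is $c>0$ such that $|dF_k(v)|\ge c|v|_g$ for all $v\in TM$ and all large $k$; otherwise $(*)$, applied at a sequence of offending points, would be contradicted. Thus $F_k$ is a complete immersion. By Lemma~\ref{lem-lorentz} it is a helix immersion with angle $\vartheta$.

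Finally, let $M$ be compact and $f$ an embedding. For $s\in[0,1]$ let $F_{k,s}$ be the radial projection of $(1-s)f+s\tilde Z_k$. For any $s_k$ and $e_k$, a subsequence of $F_{k,s_k}^{e_k}$ tends to a map
$$
(1-s)f_0+sY_0=\gamma_s(t)+Hy',\qquad L(\nn-\tau,\gamma_s')=1,
$$
which is an injective immersion. As before, all the $F_{k,s}$ are immersions for large $k$. Suppose that $F_{k,s_k}(x_k)=F_{k,s_k}(x_k')$ with $x_k\ne x'_k$, for infinitely many $k$. Then $|f(x_k)-f(x_k')|=O(\lambda_k)$. As $f$ is an embedding, $x_k'=e_k(y_k)$ with $e_k$ centred at $x_k$ and $y_k\neq0$ bounded. This is impossible, because injective immersions of a closed ball form a $C^1$-open set. Hence, for large $k$, $F_{k,s}$ is an isotopy from $f$ to $F_k$.
\end{proof}

\section{The main result}

It remains to construct immersions to which Theorem~\ref{teo-approx} applies.

\begin{proposition}\label{prop-steep}
Suppose that $M^m$, $1\le m\le2n-1$, can be immersed in $\R^{2n}$ and has a nowhere zero vector field. Then, for every $\vartheta<\pi/2$, there is a complete immersion $f:M\to\Be$ with $\inf\vartheta_f>\vartheta$ whose normal bundle has a nowhere zero section.
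\end{proposition}

\begin{proof}
\emph{Step 1: uniform flow boxes.} Choose a complete metric $g$ and a unit vector field $X$, and apply Lemma~\ref{lem-scale} to them. Fix a large $k$, and replace $g$ by $\lambda_k^{-2}g$ and $X$ by $\lambda_kX$. The new metric is complete. In a $k$-chart whose first axis points along $X$, the new $g$ and $X$ are $C^2$-close to the euclidean metric and to $\partial_{y_1}$.

Take the charts of Lemma~\ref{lem-scale}(ii) with $\varrho=1/2$ and $C=8\sqrt m$, and flow along $X$ from the hyperplanes $y_1=0$. We get a locally finite family of coordinate boxes
$$
(t_a,y_a):\Omega_a\to(-3,3)\times(-3,3)^{m-1}
$$
in which $X=\partial_{t_a}$. The differentials of these coordinates and of their inverses have norm at most $2$, and the preimages of $[-1,1]^m$ cover $M$. The boxes have $r$ colours, and those of the same colour are disjoint.

\emph{Step 2: winding along the Hopf fibres.} We claim that there are constants $c,C>0$ such that for every integer $K\ge1$ there is a map $Z:M\to\C^{n+1}$ with
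\begin{equation}\label{eq-wind}
c\le|Z|\le C,\qquad |XZ-iKZ|\le C .
\end{equation}
For $\mu=(a,l)$, with $l\in\mathbb Z^{m-1}\cap[-K,K]^{m-1}$, use the coordinates $x_\mu=(t_a,Ky_a-l)$. The thin tubes $Q_\mu=x_\mu^{-1}([-1,1]^m)$ cover $M$. Let $\chi_0:\R^m\to[0,1]$ be smooth, equal to $1$ on $[-1,1]^m$, and compactly supported in $(-2,2)^m$. Consider the maps
$$
Z=\sum_\mu\chi_0(x_\mu)\,e^{iKt_a}\,v_\mu,\qquad v_\mu\in\C^{n+1},\quad |v_\mu|\le1 .
$$
Colour $\mu$ by the colour of $a$ and by $l$ modulo $4$. This uses $r'=4^{m-1}r$ colours, and terms of the same colour have disjoint supports. Since $Xt_a=1$ and $Xy_a=0$, we have
$$
|Z|\le C,\qquad |XZ-iKZ|\le C,\qquad |dZ|\le CK,
$$
with $C$ independent of $K$ and of the $v_\mu$. Consequently $e^{-iKt_a}Z$, as a function of $x_\mu\in[-1,1]^m$, is $\Lambda$-Lipschitz, with $\Lambda$ also independent of $K$ and of the $v_\mu$.

If $G:[-1,1]^m\to\C^{n+1}$ is $\Lambda$-Lipschitz and $\delta'\le1$, the $3\delta'$-neighbourhood of its image has volume at most $C(\Lambda,m,n)\,(\delta')^{2n+2-m}$. Hence for each $\delta\in(0,1]$ there is $\delta'\in(0,\delta/2]$, independent of $G$, such that $|G+v|\ge3\delta'$ on the whole cube for some $v$ with $|v|\le\delta$.

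Put $\delta_1=1$ and $\delta_{j+1}=\delta_j'$, and start with all $v_\mu=0$. For $j=1,\dots,r'$ in turn, choose the vectors $v_\mu$ of colour $j$ so that $|v_\mu|\le\delta_j$ and $|Z|\ge3\delta_{j+1}$ on $Q_\mu$. This is possible because on $Q_\mu$ the terms of colour $j$ just add $v_\mu$ to $e^{-iKt_a}Z$. The later colours change $Z$ by at most $2\delta_{j+1}$. So \eqref{eq-wind} holds with $c=\delta_{r'+1}$.

\emph{Step 3: a formal immersion.} For a map $Z$, define $JZ:\R\oplus TM\to\C^{n+1}$ by $JZ(b,v)=bZ+dZ(v)$. Take $Z_0$ as in \eqref{eq-wind}, with $K$ large. Then $JZ_0$ is uniformly bounded below on the unit vectors of the plane spanned by $1$ and $X$.

An immersion of $M$ in $\R^{2n}$ gives a monomorphism $\Psi:\R\oplus TM\to\R\oplus\R^{2n}\subset\R^{2n+2}$ whose cokernel has a nowhere zero section. The manifold of $2$-frames of $\R^{2n+2}$ is $(2n-1)$-connected, and $m\le2n-1$. So the maps $(\Psi(1),\Psi(X))$ and $(Z_0,XZ_0)$ into it are null-homotopic, and both lift to $\mathrm{GL}(2n+2,\R)$. Multiplying $\Psi$ by the quotient of the two lifts, we get a monomorphism $\Psi_0$ that agrees with $JZ_0$ on $1$ and $X$ and has an isomorphic cokernel.

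On $X^\perp\subset TM$, replace $\Psi_0$ by its component orthogonal to $Z_0$ and $XZ_0$, multiplied by a large positive function. This does not change the image, and now $|\Psi_0v|\ge c'|v|$ for all $v\in\R\oplus TM$, with a constant $c'>0$. Since $\Psi_0-JZ_0$ vanishes on $1$ and $X$, a partition of unity gives
$$
\Psi_0=JZ_0+\sum_{j\ge1}Y_j\,d\xi_j .
$$
Here each $\xi_j$ is a component of some $y_a$, so that $X\xi_j=0$; the map $Y_j:M\to\C^{n+1}$ has compact support in $\Omega_a$; and each box occurs finitely many times.

\emph{Step 4: corrugating transversally to $X$.} We construct maps $Z_j$ for which
$$
\Psi_j=JZ_j+\sum_{l>j}Y_l\,d\xi_l
$$
is a monomorphism. Suppose that $Z_{j-1}$ is given, and work in the box of $\xi=\xi_j$. Let $v_0$ be the section of $\R\oplus TM$ such that $d\xi(v_0)=1$ and $\mathbf a=\Psi_{j-1}v_0$ is orthogonal to $\Psi_{j-1}(\R\oplus\ker d\xi)$. As the box is contractible, there is a field $\mathbf b$ orthogonal to the image of $\Psi_{j-1}$ with $|\mathbf b|=|\mathbf a|$. For a function $\rho$ with compact support in the box and a large number $K_j$, put $s=K_j\xi$ and
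$$
Z_j=Z_{j-1}+\frac1{K_j}\Big(\frac{\rho^2}2\sin 2s\ \mathbf a-2\rho\cos s\ \mathbf b\Big),\qquad
\Psi^\rho=\Psi_{j-1}+(\rho^2\cos2s\ \mathbf a+2\rho\sin s\ \mathbf b)\,d\xi .
$$
Then $\Psi_j=\Psi^\rho-Y_j\,d\xi+O(1/K_j)$, with the error supported in the support of $\rho$. From the identity
$$
(1+\rho^2\cos2s)^2+4\rho^2\sin^2s=1+2\rho^2+\rho^4\cos^22s
$$
we obtain
\begin{equation}\label{eq-expand}
|\Psi^\rho v|^2\ge|\Psi_{j-1}v|^2+2\rho^2|\mathbf a|^2\,d\xi(v)^2 .
\end{equation}
Choosing first $\rho$ large on the support of $Y_j$, and then $K_j$ large, we get
$$
|\Psi_jv-\Psi^\rho v|\le2^{-j-1}|\Psi^\rho v|,\qquad\text{hence}\qquad
|\Psi_jv|\ge(1-2^{-j-1})|\Psi_{j-1}v| .
$$
By \eqref{eq-expand}, the maps $\Psi^{t\rho}$, $0\le t\le1$, followed by the segment from $\Psi^\rho$ to $\Psi_j$, join $\Psi_{j-1}$ to $\Psi_j$ through monomorphisms. This homotopy is supported in the box. Since $X\xi=0$, both $Z_j-Z_{j-1}$ and $X(Z_j-Z_{j-1})$ are $O(1/K_j)$. We take $K_j$ so large that both have norm at most $2^{-j}\min(c/2,1/K)$.

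The modifications are locally finite, so $Z=\lim Z_j$ is smooth. It satisfies $|JZ(v)|\ge c'|v|/2$, and $JZ$ is homotopic to $\Psi_0$ through monomorphisms. Moreover
$$
c/2\le|Z|\le C+1,\qquad |XZ-iKZ|\le C+2 .
$$
Put $f=Z/|Z|$. For $v\in TM$ we have $df(v)=|Z|^{-1}JZ(b,v)$ for some $b\in\R$, so $f$ is a complete immersion. Its normal bundle is isomorphic to the cokernel of $JZ$, and thus has a nowhere zero section. Finally,
$$
|df(X)-KX_1|\le2(C+2)/c,
$$
and the right hand side does not depend on $K$. So the angle between $df(X)$ and $E_1$ tends uniformly to zero as $K\to\infty$, and $\inf\vartheta_f>\vartheta$ for large $K$.
\end{proof}

\begin{theorem}\label{teo-main}
Let $\varepsilon>0$ and $\vartheta\in(0,\pi/2)$. A connected manifold $M^m$, $m\ge1$, admits a complete helix immersion in $\Be$ with angle $\vartheta$ if and only if
\begin{itemize}
\item[(i)] $m\le 2n-1$;
\item[(ii)] $M$ can be immersed in $\R^{2n}$;
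\item[(iii)] $M$ is non compact, or its Euler characteristic is zero.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (iii) is equivalent to the existence of a nowhere zero vector field on $M$. So the three conditions are sufficient, by Proposition~\ref{prop-steep} and Theorem~\ref{teo-approx}.

Conversely, let $F$ be a complete helix immersion. The field $E_1$ is nowhere tangent to $F$, so $m\le2n$, and Theorem~\ref{teo-hyp}(ii) excludes $m=2n$. The field $T$ has no zeros, which gives (iii). Since $F$ misses a point of the sphere, it is null-homotopic, and the rank $2n$ bundle $F^*(\ker\eta)$ is trivial. Projection along $E_1$ maps $TM$ injectively into this bundle. By Hirsch's theorem \cite{Hi}, a manifold of dimension less than $2n$ whose tangent bundle embeds in the trivial bundle of rank $2n$ can be immersed in $\R^{2n}$. This gives (ii).
\end{proof}

\begin{corollary}\label{cor-emb}
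Let $\varepsilon>0$ and $\vartheta\in(0,\pi/2)$.
\begin{itemize}
\item[(i)] $\Be$ contains a compact embedded helix submanifold of dimension $m\ge1$ and angle $\vartheta$ if and only if $m\le2n-1$.
\item[(ii)] If $1\le m\le n$, a compact connected manifold $M^m$ has a helix embedding in $\Be$ with angle $\vartheta$ if and only if its Euler characteristic is zero.
\end{itemize}
\end{corollary}

\begin{proof}
In both cases necessity follows from Theorem~\ref{teo-main}. For (i), take a standard $(m-1)$-sphere in a coordinate ball of $\C P^n$. The Hopf tube over it has $\vartheta_f\equiv\pi/2$ and trivial normal bundle, so Theorem~\ref{teo-approx} applies. For (ii), Whitney's theorems show that $M$ immerses in $\R^{2n}$ and that the immersion of Proposition~\ref{prop-steep} can be $C^1$-approximated by embeddings. The hypotheses of Theorem~\ref{teo-approx} persist under a $C^1$-small perturbation.
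\end{proof}

\begin{example}
The compact connected surfaces with a helix immersion in $\Sp^5_\varepsilon$ are the torus and the Klein bottle, and both can be embedded with every angle. Every compact $3$-manifold immerses in $\R^4$ (see \cite{Hi}) and has zero Euler characteristic, so it has a helix immersion in $\Sp^5_\varepsilon$ with every angle. By Theorem~\ref{teo-approx}, the great sphere $\Sp^{2n-1}=\{z_{n+1}=0\}$ of $\Be$ is a uniform limit of embedded helix spheres with any prescribed angle.
\end{example}

\begin{remark}
Theorem~\ref{teo-main} settles the existence problem for immersions, and Corollary~\ref{cor-emb} settles it for compact embeddings when $m\le n$. For $n<m\le2n-1$, Theorem~\ref{teo-approx} gives many embedded examples, but we have not determined which compact manifolds have a helix embedding.
\end{remark}

\end{document}
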